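# AIRQ: Audited Iteration Rewinding for Variational Quantum Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

A variational quantum algorithm (VQA) uses each measured energy to choose its later circuits, so one value distorted by noise drift can misdirect the rest of the run. Existing defenses, including QISMET, DISQ and BAHAMAS, skip or down-weight an iteration that looks disturbed. They do not withdraw an iteration once it has been accepted.

This paper proposes AIRQ, a scheduler that audits past iterations, rewinds the optimizer when an audit fails, and can undo a mistaken rewind. It works with any optimizer and needs no model of the noise inside a drift episode.

Let $T_0$ be the shot cost of a drift-free run, and let drift episodes of arbitrary magnitude cover $B$ shots in total. When the number of episodes is moderate, AIRQ recovers the drift-free accuracy of every iteration with $(1+o(1))(T_0+2B)$ shots. We prove that no scheduler can improve either coefficient. We also give a family of $N$-iteration runs on which skipping schedulers need at least $N^{1/3}T_0/8$ shots, while AIRQ needs $(1+o(1))T_0$. All results are analytical.

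## I. Introduction

VQAs train a parameterized circuit by alternating between a quantum processing unit (QPU) and a classical optimizer [1]. Training lasts long enough for the device noise to change. The optimizer then compares energies from different landscapes and may follow differences that the noise created.

QISMET [2] detects such changes by re-running the previous iteration as a reference, and retries the current iteration if necessary. DISQ [3] averages several references and restricts them to the dominant Pauli terms. It reports 1.51–2.24× higher fidelity than unprotected training and 2.07× faster detection than QISMET. The more recent BAHAMAS [4] selects qubit mappings online and gates each update by a trust score. The evidence for these systems is empirical. It does not establish how much drift a VQA can survive, or the least number of shots that survival requires.

We answer both questions for episodic drift with AIRQ, **A**udited **I**teration **R**ewinding for variational **Q**uantum algorithms. Our contributions are:

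- ***Guaranteed accuracy.*** With high probability, every iteration of the returned run is accurate for the drift-free landscape, whatever the device does during the episodes (Theorem 1).
- ***Vanishing detection overhead.*** For a given Hamiltonian, the references of QISMET and DISQ take a fixed share of the shots. The share taken by AIRQ's audits tends to zero in the regimes of Corollary 1.
- ***Optimal cost.*** In these regimes, $T_0+2B$ is the exact leading-order cost (Theorem 2). Thus, if drift may occupy a fraction $\eta<1/2$ of the machine time, the best achievable useful fraction is $1-2\eta$.
- ***Separation from skipping.*** Schedulers that only move forward can need polynomially more shots, regardless of their detection rule (Theorem 3).

## II. Background

### A. Noise Drift in QPUs

Write the Hamiltonian as $\hat H=\sum_k c_k\hat P_k$, scaled so that $\sum_k|c_k|=1$. A *shot* at parameters $\theta$ measures $\hat P_k$ with probability $|c_k|$ and multiplies the result by the sign of $c_k$. Without drift, the outcome is $\pm1$ with mean $f(\theta)$. The landscape $f$ includes any static noise.

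Time is divided into slots of one shot each. Idle slots count toward the cost.

**Definition.** An *$(m,B,\rho)$-drift* consists of the following.

- There are at most $m$ intervals of slots, called *episodes*, of total length at most $B$. Inside an episode, outcomes are chosen by an adversary who sees the current circuit and the entire past.
- Every other slot $t$ has a landscape $f_t$ with $\sup_\theta|f_t(\theta)-f(\theta)|\le\rho$. Given the past, its outcome is $\pm1$ with mean $f_t(\theta)$.

The episode locations and the $f_t$ are fixed before the run. The scheduler knows only the bounds $m$, $B$ and $\rho$.

Episodes model both short spikes and prolonged excursions. The parameter $\rho$ models mild drift that is always present.

### B. Variational Quantum Algorithms

An optimizer runs for $N$ iterations. In each, it names $q$ circuits and receives a vector $v\in[-1,1]^q$ of energies. With its random seed fixed, the circuits are a function of the vectors received earlier. SPSA has $q=2$, and parameter-shift gradient descent on $d$ parameters has $q=2d$.

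We use the root-mean-square norm, $\|x\|^2=q^{-1}\sum_jx_j^2$. A *record* is one iteration's circuits $\theta_1,\dots,\theta_q$ together with $v$. Its *error* is
$$e=\|v-(f(\theta_1),\dots,f(\theta_q))\|.$$
A *transcript* is a sequence of $N$ records consistent with the optimizer. It is *$\alpha$-accurate* if every error is at most $\alpha$. The scheduler's task is to output an accurate transcript.

We use the following tail bound [5]. If $X\in\mathbb R^q$ satisfies $\mathbb E e^{a\cdot X}\le e^{\sigma^2\sum_ja_j^2/2}$ for all $a$, then
$$\Pr\Big[\sum_jX_j^2>\sigma^2\big(q+2\sqrt{qh}+2h\big)\Big]\le e^{-h}.$$
By Hoeffding's lemma, averaging
$$S_h=\Big\lceil\frac{q+2\sqrt{qh}+2h}{q\tau^2}\Big\rceil \tag{1}$$
shots per circuit outside the episodes therefore gives error at most $\tau+\rho$, except with probability $e^{-h}$. Put
$$S=S_{\ln(N/\delta)},\qquad T_0=NqS.$$
Without drift, $T_0$ shots give a $\tau$-accurate transcript with probability at least $1-\delta$. This is our baseline.

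## III. Motivation

### A. Limitations of Iteration Skipping

A reference circuit shows only whether the energy of an *earlier* circuit has changed. Drift that affects the current circuits but not the references passes the test, and the resulting update is permanent. DISQ also resets its references after a fixed number of skips, so a long episode becomes its new baseline.

References have a fixed cost as well. QISMET doubles the circuits in an iteration. With the settings and circuit counts in [3], DISQ adds 24 circuits to 76 for HF, 12 to 13 for LiH, and 2 to 4 for HeH$^+$.

### B. Obstacles to Rewinding

Withdrawing old iterations raises three difficulties. First, a single bad record may be anywhere in a long history. Second, an audit performed during an episode can reject good work. Third, a record whose error lies near the threshold may pass many audits and fail only after much work depends on it.

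## IV. AIRQ Design

AIRQ works in $R$ rounds, and each round makes at most one *block* of $n$ consecutive iterations. Blocks form a tree rooted at the optimizer's initial state. Nothing is deleted, so wrongly rejected work can be recovered. A *watch list* holds the records that audits have singled out.

Fix $0<\varepsilon\le1/20$ and $0<\tau\le q^{-1/4}$. With $H_R=\sum_{a=1}^R1/a$, the parameters are
$$
\begin{aligned}
&R=\lceil7m/\varepsilon\rceil, && n=\Big\lceil\frac{T_0+2B}{(1-5\varepsilon)RqS}\Big\rceil, && b=\lceil N/n\rceil,\\
&D=\frac{B}{nqS}+2m, && V=\Big\lfloor\frac D{1-\varepsilon}\Big\rfloor+1, && J=\lceil1/\varepsilon\rceil,\\
&K=1+\frac{\ln(JR+1)}{\varepsilon}, && \gamma=\frac{\varepsilon\tau}{8K}, && g=2\gamma+2\rho,\\
&M=\Big\lceil\frac{2H_R}{\varepsilon}\ln\frac{3R^2}{\delta}\Big\rceil, && W=RM\lceil\log_2(2N)\rceil, && S'=S_{\ln(3RN/\delta)}.
\end{aligned}
$$

All paths start at the root. A path of $b$ blocks is *complete* and forms a transcript. Each block $u$ has a score $\sigma(u)$ and a counter $\nu(u)$. The counter determines its tolerance,
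$$\lambda(\nu)=\tau+\rho+g+\frac{4g}{\varepsilon}\ln\nu .$$
The block is *accepted* if $\sigma(u)\le\lambda(\nu(u))$. It is *marginal* if, in addition, $\sigma(u)>\lambda(\nu(u))-4g$.

**Algorithm 1 (AIRQ workflow).** In each round $t=1,\dots,R$:

1. **Sweep.** Repeat $M$ times: draw an age $a\in\{1,\dots,R\}$ with probability $1/(aH_R)$, and sweep the block made in round $t-a$, if there is one.
2. **Score.** Check every record on the watch list with failure probability $\delta/(3RW)$. Set $\sigma(u)$ to the largest estimate among the listed records of $u$, or to 0 if there are none.
3. **Adjust.** Repeat $J$ times: if some block is marginal, add one to the counter of one such block.
4. **Vote.** Give one vote to every complete path of accepted blocks.
5. **Extend.** Take a longest path of accepted blocks. If it is not complete, restore the optimizer to its end. Run the next $n$ iterations, or all that remain, with $S'$ shots per circuit. Attach them as a new block with counter 1.

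The output is the first path to reach $V$ votes. Checks and sweeps are defined below.

Rounds are padded to a common length $\ell\ge nqS$. A round is *dirty* if it meets an episode and *clean* otherwise. An episode of length $x$ meets at most $x/\ell+2$ rounds, so at most $D$ rounds are dirty. The set of dirty rounds is fixed before the run.

### A. Reference Overhead Minimization

Estimating the size of a record's error takes fewer shots than measuring the record again. We use a two-batch quadratic statistic of the kind used in $\ell_2$ testing [6]. Put $C=\sqrt q/\gamma^2$.

**Lemma 1 (check).** *For $\beta\le1/2$, there is a procedure that uses $O(C\ln(1/\beta))$ shots and, in a clean round, estimates a record's error $e$ to within $g$ with probability at least $1-\beta$.*

*Proof.* Run each of the $q$ circuits in two batches of $s=\lceil8/(\sqrt q\gamma^2)\rceil$ shots. Since $\gamma\le q^{-1/4}$, this takes at most $18C$ shots. Let $Y,Y'$ be the vectors of batch means minus $v$, and set $U=q^{-1}\sum_jY_jY'_j$.

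Let $x=\|\mathbb E(Y+Y')/2\|$ and $w=\|\mathbb E(Y-Y')/2\|$. Then $|x-e|\le\rho$ and $w\le\rho$. By independence, $\mathbb EU=x^2-w^2$ and
$$\operatorname{Var}U\le\frac{2(x^2+w^2)}{qs}+\frac1{qs^2}\le\frac{(x^2+\rho^2)\gamma^2}{4}+\frac{\gamma^4}{64}.$$
Put $r=\rho+\gamma/2$. Chebyshev's inequality gives $|U-x^2|\le x\gamma+r^2$ with probability at least $3/4$.

On this event, $y=\sqrt{\max(U,0)}$ satisfies
$$|y-x|\max(x,|y-x|)\le|y^2-x^2|\le x\gamma+r^2 .$$
Hence $|y-x|\le\gamma+r$, and so $|y-e|\le g$. By Hoeffding's inequality, the median of an odd number $k\ge8\ln(1/\beta)$ of repetitions fails with probability at most $e^{-k/8}\le\beta$. ∎

A *sweep* searches a block for its worst record by a variant of median elimination [7]. At stage $j=1,2,\dots$, it checks all remaining records with $\beta_j=2^{-j}/6$. It keeps the half, rounded up, with the largest estimates, and adds a uniformly random kept record to the watch list. It stops when one record is kept. The watch list therefore never exceeds $W$ records.

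Let $\Phi(u)$ be the largest error in block $u$.

**Lemma 2 (sweep).** *A sweep uses $O(nC)$ shots. In a clean round, with probability at least $1/2$, it lists a record with error at least $\Phi(u)-2g$.*

*Proof.* Stage $j$ costs $O(jn2^{-j}C)$, which sums to $O(nC)$.

Fix a worst record. If it is checked at stage $j$, that check fails with probability at most $\beta_j$. At least half the records are kept, so the record listed at stage $j$ has a failed check with probability at most $2\beta_j$. None of these failures occurs with probability at least $1-3\sum_j\beta_j=1/2$.

Assume this. If the worst record survives to the end, it is listed. Otherwise, consider the stage that drops it. The record listed at that stage has estimate at least $\Phi(u)-g$, and hence error at least $\Phi(u)-2g$. ∎

### B. Multi-Scale References

Auditing a block at a rate inversely proportional to its age covers episodes of every duration. Call round $t$ *calm* if, for every $u\le t$, at least a fraction $\varepsilon$ of the rounds $u,\dots,t$ are clean. Taking $u=t$ shows that calm rounds are clean.

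**Lemma 3.** *At most $D/(1-\varepsilon)$ rounds are not calm. Moreover, with probability at least $1-\delta$, both of the following hold:*

1. *Every block made in a clean round has $\Phi(u)\le\tau+\rho$.*
2. *In every calm round, every previously made block satisfies*
$$\Phi(u)-3g\le\sigma(u)\le\Phi(u)+g. \tag{2}$$

*Proof.* The count follows from the standard one-sided covering argument. Take the last round $t$ that is not calm, and an interval $[u,t]$ in which more than a fraction $1-\varepsilon$ of the rounds are dirty. Repeat on the rounds before $u$. The resulting intervals are disjoint, cover all rounds that are not calm, and have total length at most $D/(1-\varepsilon)$.

At most $RN$ records are made, so by (1) the first assertion fails with probability at most $\delta/3$. Step 2 makes at most $RW$ checks, so one of its checks in a clean round fails with probability at most $\delta/3$.

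Now fix a calm round $t$ and a round $u<t$ that made a block. At least $\varepsilon(t-u)$ of the rounds $u+1,\dots,t$ are clean. In each of them, each of the $M$ draws selects this block with probability at least $1/((t-u)H_R)$. By Lemma 2, the probability that no record of error at least $\Phi(u)-2g$ has been listed is at most
$$\exp\Big(-\frac{\varepsilon M}{2H_R}\Big)\le\frac{\delta}{3R^2}.$$
A union bound over the pairs $(u,t)$ contributes the last $\delta/3$. These listed records, together with accurate checks, give (2). ∎

For the rest of this section, assume the event of Lemma 3.

### C. AIRQ Drift Detection

Call a block *safe* if $\Phi(u)+g\le\lambda(\nu(u))$. Counters never decrease, so a safe block stays safe. A block made in a clean round is safe from the start.

Call a calm round *decisive* if no block is marginal after Step 3. By (2), the accepted blocks in a decisive round are exactly the safe blocks.

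The logarithmic tolerance serves two purposes. Dirty rounds cannot raise any tolerance by much, while calm rounds can cheaply move a tolerance past a borderline error.

**Lemma 4.** *At most $3\varepsilon R$ calm rounds are not decisive.*

*Proof.* Suppose the counter of $u$ is raised from the value $\nu$ in a calm round. Marginality and (2) give
$$\Phi(u)-3g\le\lambda(\nu)<\Phi(u)+5g.$$
The smallest and largest such values therefore satisfy $\ln(\nu_{\max}/\nu_{\min})<2\varepsilon$. So $u$ receives at most $\nu_{\max}-\nu_{\min}+1\le2\varepsilon\nu_{\max}+1$ increments in calm rounds.

The value $\nu_{\max}$ is at most the total number of increments that $u$ receives in all rounds. These totals sum to at most $JR$, and there are at most $R$ blocks. Calm rounds thus make at most $2\varepsilon JR+R$ increments.

A calm round that is not decisive makes $J$ increments. There are at most $2\varepsilon R+R/J\le3\varepsilon R$ such rounds. ∎

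### D. Progress Across Rounds

**Lemma 5.** *Some path receives $V$ votes. Every path with $V$ votes is $\alpha$-accurate, where $\alpha=(1+\varepsilon)\tau+(8K+1)\rho$.*

*Proof.* Until a complete safe path exists, each decisive round extends a longest safe path by a safe block. A complete safe path therefore exists after $b$ decisive rounds, and it receives a vote in every later decisive round.

By Lemmas 3 and 4, there are at least $(1-3\varepsilon)R-D/(1-\varepsilon)$ decisive rounds. This is at least $b+V$, because
$$
b+V+\frac D{1-\varepsilon}\le\frac{T_0+2B}{(1-\varepsilon)nqS}+2+\frac{4m}{1-\varepsilon}
\le\frac{1-5\varepsilon}{1-\varepsilon}R+7m\le(1-3\varepsilon)R .
$$

Since $V>D/(1-\varepsilon)$, a path with $V$ votes received one in a calm round. By (2), each of its blocks has
$$\Phi(u)\le\lambda(JR+1)+3g=\tau+\rho+4gK=\alpha. \qquad ∎$$

## V. Evaluation

### A. Evaluation Methodology

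We compare worst-case slot counts at a prescribed accuracy and confidence. There are three comparators: the drift-free baseline, an arbitrary scheduler, and the class of skipping schedulers. In the lower bounds, a scheduler learns about the landscape only by taking shots.

### B. Evaluation Results

#### 1) Accuracy and Cost

**Theorem 1.** *Let $0<\varepsilon\le1/20$, $0<\delta\le1/4$, $0<\tau\le q^{-1/4}$ and $1\le m\le\varepsilon\sqrt N/\ln(N/\delta)$. Put $L=\ln(m/(\varepsilon\delta))$. For every optimizer and every $(m,B,\rho)$-drift, with probability at least $1-\delta$, AIRQ outputs a transcript with accuracy*
$$\alpha=(1+\varepsilon)\tau+O(\rho L/\varepsilon).$$
*It always uses at most $(1+8\varepsilon)(1+\vartheta)(T_0+2B)$ slots, where the audit overhead is*
$$\vartheta=O\Big(\frac{L^4}{\varepsilon^5}\cdot\frac{\sqrt q}{q+\ln(N/\delta)}\Big).$$
*The implied constants are absolute.*

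*Proof.* The accuracy follows from Lemmas 3 and 5, since $K=O(L/\varepsilon)$.

By (1), $q(S'-S)\le q+4\sqrt q\ln(3R)/\tau^2=O(MC)$. Lemmas 1 and 2 therefore allow a round length of
$$\ell=n\big(qS+O(MC)\big)+O\big(WC\ln(RW/\delta)\big).$$

The condition on $m$ gives $R\le8\sqrt N/\ln(N/\delta)$ and $1/\varepsilon\le\sqrt N/\ln(N/\delta)$. Hence $R\le\varepsilon N$ and $\ln(RW/\delta)=O(\ln(N/\delta))$. Over $R$ rounds, the last term of $\ell$ contributes
$$O\big(R^2MC\ln^2(N/\delta)\big)=O(NMC).$$
As $N\le Rn$, the total is $R\ell=RnqS\,(1+\vartheta)$ with $\vartheta=O(MC/(qS))$. Moreover,
$$RnqS\le\frac{T_0+2B}{1-5\varepsilon}+RqS\le(1+8\varepsilon)(T_0+2B).$$

The bound on $\vartheta$ follows from $M=O(L^2/\varepsilon)$, $C=O(\sqrt qL^2/(\varepsilon^4\tau^2))$ and $qS\ge(q+\ln(N/\delta))/\tau^2$. ∎

#### 2) Optimality

The next bound shows that the two costs add, even for one episode. The factor 2 arises as in the Singleton bound for codes. The main step is to show that the $2B$ slots cannot overlap the first $T_0$.

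**Theorem 2.** *Fix $\delta,\kappa\in(0,1)$. Let $N\to\infty$ and $\tau\to0$, with $\ln(1/\tau)=O(\ln(Nq))$. Suppose that $q$ is fixed or that $q/\ln N\to\infty$. There is an optimizer with the following property. For any $B$, every scheduler using at most $(1-\kappa)T_0+2B$ slots fails to be $\tau$-accurate with probability at least $1/2-o(1)$, for some landscape and some $(1,B,0)$-drift.*

*Proof.* Put
$$Q=(N-1)q,\quad a=\min\{\sqrt\tau,\tau\ln N\},\quad\tilde\tau=\tau+\tau^2,\quad T_1=\lfloor(1-\kappa)T_0\rfloor .$$
Then $a\to0$ and $\tau/a\to0$.

*The instance.* The first $N-1$ iterations name $Q$ fixed circuits. Their energies $\mu_1,\dots,\mu_Q$ are independent and uniform on $[-a,a]$. The optimizer rounds the reported values to a grid of spacing $\tau^2$, which gives a *key* $y$. Its last iteration names $q$ copies of a circuit indexed by $y$.

A key *fits* if each of its $N-1$ groups of $q$ coordinates is within $\tilde\tau$ of the corresponding energies. For $z=\pm1$, the landscape $f^z$ gives energy $z$ to fitting keys and energy 0 to other keys. Such a landscape is realized by measuring one qubit after a rotation controlled by an index register. Superposed indices only give mixtures of these shots.

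*Two indistinguishable runs.* Let the device answer by $f^{+}$ in slots $T_1+1,\dots,T_1+B$, and by $f^{-}$ in the next $B$ slots. For either true value of $z$, this requires one episode of length $B$.

Couple the runs for $z=\pm1$. They coincide unless a fitting key is run in the first $T_1$ slots. Let $p$ be the probability of that event. No transcript is accurate for both values of $z$, since its key would fit and its last vector would be within $\tau$ of both $\mathbf1$ and $-\mathbf1$. The average failure probability is therefore at least $(1-p)/2$. It remains to prove $p\to0$.

*The posterior.* We may compute $p$ on a device that gives energy 0 to all keys, because the runs agree until the first fit. Draw each circuit's sequence of outcomes in advance, and reveal its first $n_0$ entries at the start. The value of $n_0$ is chosen below.

Suppose $n_j$ outcomes of circuit $j$ have been revealed, with mean $\hat\mu_j$. Given all revealed data, the $\mu_j$ are independent, with densities on $[-a,a]$ proportional to $\exp(-n_j\,\mathrm{KL}(\hat\mu_j\|\mu))$. Here KL is the divergence between $\pm1$ variables with the given means. Its second derivative in the first argument $x$ is $1/(1-x^2)$. So for $x,\mu\in[-a,a]$,
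$$\frac{(x-\mu)^2}2\le \mathrm{KL}(x\|\mu)\le\frac{(x-\mu)^2}{2(1-a^2)}. \tag{3}$$

We show that, with probability $1-o(1)$, every key has posterior probability $o(1/T_1)$ of fitting, uniformly over all times up to $T_1$. A union bound over the slots then gives $p\to0$.

*Case 1: $q$ is fixed.* A fitting key is within $r=\sqrt q\,\tilde\tau$ of every $\mu_j$. Also $T_0=(2+o(1))Q\ln N/r^2$. Take $n_0=\lceil(2-\kappa)\ln N/r^2\rceil$. For large $N$, at most $T_1/n_0\le(1-\kappa/2)Q$ circuits are run more than $n_0$ times.

Call $j$ *central* if the mean of its first $n_0$ outcomes has absolute value at most $a-2r$. This fails with probability at most $3r/a+1/(n_0r^2)=o(1)$. By Markov's inequality, with probability $1-o(1)$ there are at all times at least $\kappa Q/4$ central circuits with $n_j=n_0$.

For such a circuit, consider the points within $(1+\kappa/8)r$ of $\hat\mu_j$ but farther than $r$ from $y_j$. They have total length at least $\kappa r/4$. Since $(1-\kappa/2)(1+\kappa/8)^2<1-\kappa/4$, inequality (3) shows that the posterior density there is at least $N^{\kappa/4-1}/(2a)$ for large $N$.

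Now $r/a\ge1/\ln N$, and the coordinates are independent. So the key fits with probability at most $\exp(-\Omega(N^{\kappa/4}/\ln N))=o(1/T_1)$.

*Case 2: $q/\ln N\to\infty$.* A fitting key has $\sum_j(y_j-\mu_j)^2\le Q\tilde\tau^2$, and $T_0=(1+o(1))Q/\tilde\tau^2$. Take
$$n_0=\lceil\kappa/(4\tilde\tau^2)\rceil,\quad x=1-\kappa/2,\quad\xi=(1-x)/\tilde\tau^2,\quad w=\sqrt{a\tau}.$$
For large $N$, the average of the $n_j$ never exceeds $x/\tilde\tau^2$.

Now call $j$ *central* when $|\hat\mu_j|\le a-w$. Sample means form a reverse martingale. By Doob's inequality, the probability that $j$ is ever non-central is at most $2w/a+1/(n_0w^2)=o(1)$. Hence, with probability $1-o(1)$, only $o(Q)$ circuits are ever non-central.

For central $j$, integrate the unnormalized posterior over $\hat\mu_j\pm w$. By (3) and $n_0w^2\to\infty$, the normalizing constant is at least $(1-o(1))\sqrt{2\pi/n_j}$. The posterior density is thus at most $1+o(1)$ times that of $\mathcal N(\hat\mu_j,1/n_j)$, which gives
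$$\mathbb E\big[e^{-\xi(\mu_j-y_j)^2/2}\mid\text{data}\big]\le(1+o(1))\sqrt{\frac{n_j}{n_j+\xi}} .$$
For non-central $j$, the same bound holds with prefactor $\sqrt3$, because $\xi\le2n_0$.

The function $k\mapsto\ln(k/(k+\xi))$ is increasing and concave. By the inequalities of Markov and Jensen, the key fits with probability at most
$$\exp\Big(\frac Q2(1-x+\ln x)+o(Q)\Big)=e^{-\Omega(Q)}=o(1/T_1). \qquad ∎$$

**Corollary 1.** *Fix $\delta\le1/4$, take $\rho=0$ and $m\ge1$, and let $N\to\infty$. Let $\tau$ satisfy the conditions of both theorems. Suppose that either*

- *$q$ is fixed and $\ln m=o((\ln N)^{1/4})$, or*
- *$q/\ln^8N\to\infty$ and $m=o(\sqrt N/\ln N)$.*

*Then the least number of slots that guarantees $\tau$-accuracy with probability $1-\delta$, for every optimizer, is*
$$(1+o(1))(T_0+2B).$$

*Proof.* Theorem 2 gives the lower bound. For the upper bound, apply Theorem 1 with $\tau/(1+\varepsilon)$ in place of $\tau$, and let $\varepsilon\to0$ slowly. In both regimes $\vartheta\to0$, and $T_0$ changes by a factor $1+o(1)$. ∎

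#### 3) Comparison with Skipping

Call a scheduler *forward-only* if it has three properties:

- It never withdraws a vector reported to the optimizer.
- It runs an iteration's circuits only after reporting the previous iteration.
- It spends at least the baseline's $qS$ slots on each iteration.

It may re-run any earlier circuits, run calibration circuits, randomize, wait and retry. QISMET and DISQ, run with the baseline's shot count, are of this kind. So is the update gating described for BAHAMAS.

**Theorem 3.** *Let $\delta\le1/8$, $B\ge m\ge1$ and $\alpha<1$. Suppose a forward-only scheduler always finishes within $T$ slots. Suppose it is $\alpha$-accurate with probability at least $1-\delta$ for every optimizer, landscape and $(m,B,0)$-drift. Then*
$$T\ge\min\Big\{\frac{NB}{4m},\ \frac{mT_0}{64\,\delta}\Big\}.$$

*Proof.* Let iteration $i$ name $q$ copies of a circuit with energy $z_i$, where the $z_i$ are independent uniform signs. Calibration circuits have fixed energies. We must have $T>B$, since otherwise one episode could hide every $z_i$.

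Put $w=\lfloor B/m\rfloor$. If $T>Nw/2$, the first bound holds. So assume $T\le Nw/2$, and cut time into $G=\lceil T/w\rceil\le2T/w$ cells of length $w$.

Call the slots between consecutive reports a *stage*, and call a cell *busy* if it contains a whole stage. Fewer than $T/w\le N/2$ stages cross a cell boundary. A cell contains at most $w/(qS)$ stages. Hence at least $k=T_0/(2w)$ cells are busy.

Mark successive cells independently with probability $p=m/(2G)$, stopping after $m$ marks. By Markov's inequality, the marks run out with probability at most $1/2$. Each marked cell is an episode. In it, every iteration circuit first run in that cell is answered with a fresh uniform sign, fixed for the cell. All other circuits are answered correctly.

Given the past, the signs of circuits not yet run are uniform. The scheduler's view up to the end of a cell therefore has the same law whether or not that cell is marked. In particular, whether the cell is busy is conditionally independent of its mark.

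Let $\pi$ be the probability that some busy cell is marked. Then $\pi$ equals $p$ times the expected number of busy cells entered while marks remain and no earlier busy cell has been marked. It follows that
$$\pi\ge pk\,(1/2-\pi).$$

In the first marked busy cell, some iteration $i$ is reported independently of $z_i$. Its error is at least 1 with probability at least $1/2$. Thus $\pi\le2\delta\le1/4$, which gives $pk\le8\delta$. Since $pk\ge mT_0/(8T)$, the second bound holds. ∎

For example, let $N$ be a cube and take $\delta=1/8$, $m=N^{1/3}$ and $B=T_0/m$. The episodes then amount to a vanishing fraction of the baseline run. Theorems 1 and 3 give:

| Scheduler | Slots for a guaranteed accurate run |
|---|---|
| Any forward-only scheduler | at least $N^{1/3}T_0/8$ |
| AIRQ with $q=2$ | $O(T_0\ln^3N)$ |
| AIRQ with $q\ge\ln^9N$ | $(1+o(1))T_0$ |

### C. Analysis

#### 1) Effect on Training

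Any optimizer guarantee that tolerates bounded evaluation errors carries over to AIRQ's output. As an example, suppose that $f$ is $\Lambda$-smooth and obeys the parameter-shift rule in each of $d$ parameters. An $\alpha$-accurate record gives a gradient with squared Euclidean error at most $d\alpha^2$. A step of size $1/\Lambda$ then satisfies
$$f(\theta_{i+1})\le f(\theta_i)-\frac{|\nabla f(\theta_i)|^2-d\alpha^2}{2\Lambda}.$$
Summing, and using $|f|\le1$, gives
$$\frac1N\sum_{i=1}^N|\nabla f(\theta_i)|^2\le\frac{4\Lambda}N+d\alpha^2 .$$
This is the drift-free bound with $\alpha$ in place of $\tau$. Neither the magnitude nor the duration of the episodes appears in it.

#### 2) Limitations

The improvement is in worst-case guarantees and asymptotic cost. We report no hardware or simulation results and claim no measured fidelity gain. The constants in $\vartheta$ are large. For the 350-iteration SPSA runs in [3], our overhead bound is not competitive with DISQ's. The instances in Theorems 2 and 3 are worst cases and need not resemble a particular device.

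Accuracy is measured per iteration, and the errors in the output need not be unbiased. Optimizers that rely on averaging very noisy values may therefore have a different optimal cost. AIRQ does not remove static noise, and its bound amplifies the background drift $\rho$ by $O(L/\varepsilon)$. The exact cost outside the regimes of Corollary 1 remains open.

## VI. Related Work

The closest systems are QISMET [2], DISQ [3] and BAHAMAS [4]. We take from the first two the idea of re-running earlier iterations as references, and from DISQ the aim of making those references cheap.

Legnini and Berberich [8] prove convergence of noisy VQE to perturbed optimal parameters. Gong and Hu [9] prove tracking guarantees for slowly drifting controls on a locally convex calibration objective. Our guarantee needs neither convexity nor slow variation, but it requires the device to return near its baseline between episodes. The KIK method [10] and interleaved characterization [11] protect error-mitigated expectation values against drift. They address the estimation of a given circuit, while we protect an adaptive sequence of circuits.

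Our accuracy criterion follows the statistical query model [12]. Blanc et al. [13] answer such queries from a corrupted sample that is available in full, whereas here each slot serves one query. Rewinding comes from interactive coding [14] and noisy decision trees [15]. Keeping many candidate transcripts and voting among them is related to interactive list decoding [16]. Random subsampling against corruptions fixed before the learner's choice appears in robust bandits [17]. To our knowledge, the tolerance rule of Lemma 4, the sharp cost $T_0+2B$ and the separation from skipping are new.

## VII. Conclusion

AIRQ protects a VQA from drift episodes of arbitrary magnitude by auditing its history and rewinding reversibly. For a moderate number of episodes, the audits take a vanishing share of the shots, and each slot of possible drift costs two additional slots. No scheduler does better to leading order, and schedulers that only skip can do polynomially worse. Reducing the constants and testing the design on hardware are the next steps.

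## References

[1] M. Cerezo et al., "Variational quantum algorithms," *Nat. Rev. Phys.* 3, 2021.

[2] G. S. Ravi et al., "Navigating the dynamic noise landscape of variational quantum algorithms with QISMET," arXiv:2209.12280.

[3] J. Zhang, H. Wang, G. S. Ravi, F. T. Chong, S. Han, F. Mueller and Y. Chen, "DISQ: Dynamic iteration skipping for variational quantum algorithms," arXiv:2308.06634.

[4] A. Samanta et al., "BAHAMAS: A control plane for optimization and execution of variational quantum circuits," arXiv:2608.28811.

[5] D. Hsu, S. M. Kakade and T. Zhang, "A tail inequality for quadratic forms of subgaussian random vectors," *Electron. Commun. Probab.* 17, 2012.

[6] S.-O. Chan, I. Diakonikolas, G. Valiant and P. Valiant, "Optimal algorithms for testing closeness of discrete distributions," *SODA*, 2014.

[7] E. Even-Dar, S. Mannor and Y. Mansour, "Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems," *JMLR* 7, 2006.

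[8] M. Legnini and J. Berberich, "Noise resilience and robust convergence guarantees for the variational quantum eigensolver," arXiv:2601.16758.

[9] W. Gong and H.-Y. Hu, "Provably efficient self-calibrating quantum fault tolerance," arXiv:2608.05686.

[10] I. Henao, J. P. Santos and R. Uzdin, "Adaptive quantum error mitigation using pulse-based inverse evolutions," arXiv:2303.05001.

[11] D. Aharonov et al., "Reliable high-accuracy error mitigation for utility-scale quantum circuits," arXiv:2508.10997.

[12] M. Kearns, "Efficient noise-tolerant learning from statistical queries," *J. ACM* 45, 1998.

[13] G. Blanc, J. Lange, A. Malik and L.-Y. Tan, "On the power of adaptivity in statistical adversaries," arXiv:2111.10352.

[14] L. J. Schulman, "Coding for interactive communication," *IEEE Trans. Inf. Theory* 42, 1996.

[15] U. Feige, P. Raghavan, D. Peleg and E. Upfal, "Computing with noisy information," *SIAM J. Comput.* 23, 1994.

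[16] M. Ghaffari and B. Haeupler, "Optimal error rates for interactive coding II: Efficiency and list decoding," arXiv:1312.1763.

[17] T. Lykouris, V. Mirrokni and R. Paes Leme, "Stochastic bandits robust to adversarial corruptions," arXiv:1803.09353.
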